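\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{introex}{Example}
\renewcommand{\theintroex}{\Alph{introex}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FC}{\ensuremath{[\mathrm{FC}]^-}}
\newcommand{\gen}[1]{\overline{\langle #1\rangle}}

\title[Topological Frobenius reciprocity]{Topological Frobenius reciprocity and bounded conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question whether Fell's topological Frobenius property forces the conjugacy classes of a locally compact group to be relatively compact. It does, unless the group is a directed union of compact open subgroups, and among these unions there is a 2-step nilpotent counterexample. We also determine all locally compact groups for which reciprocity holds at the trivial representation.
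\end{abstract}

\maketitle

\section{Introduction}

Induction and restriction of representations of a compact group are linked by the Frobenius reciprocity theorem. For noncompact groups an induced representation often has no irreducible subrepresentation, and Fell \cite{Fe64} proposed to restate reciprocity in terms of weak containment. A locally compact group $G$ has the \emph{topological Frobenius property} (FP) if
\begin{equation}\label{FP}
\pi\prec\Ind_H^G\tau\iff\tau\prec\pi|_H
\end{equation}
for every closed subgroup $H$ and all $\pi\in\widehat G$, $\tau\in\widehat H$. Following Henrichs \cite{He79}, we say that $G$ has (RFP) if \eqref{FP} holds for $\pi=1_G$. This means that $1_G\prec\Ind_H^G\tau$ exactly when $\tau=1_H$.

Property (FP) holds for \FC-groups, that is, groups with relatively compact conjugacy classes. See \cite{He79} for groups with small invariant neighbourhoods; the general case is due to Kaniuth. The basic question of the subject is the converse: is every group with (FP) an \FC-group? This was proved for discrete groups in \cite{He76}, for groups with a compact invariant neighbourhood of the identity in \cite{He79}, and for Lie groups and their projective limits in \cite{FHS79}. Nilpotent groups and motion groups were studied in \cite{Ni79}, \cite{BK88}, and \cite{AK17}, and the theory is presented in \cite[Ch.~6]{KT13}. To our knowledge the question has remained open in general, and even for compactly generated groups.

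We answer it below. Call an element \emph{bounded} if its conjugacy class is relatively compact, and a \emph{$p$-element} if it topologically generates a pro-$p$ group. A group is \emph{locally elliptic} if it is a directed union of compact open subgroups.

\begin{theorem}\label{main}
A locally compact group $G$ has {\rm(RFP)} if and only if at least one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $G$ is an \FC-group;
\item $G$ is locally elliptic and, for every prime $p$, all $p$-elements of $G/G^\circ$ are bounded.
\end{enumerate}
In particular, every group with {\rm(FP)} satisfies {\rm(a)} or {\rm(b)}. There is a second countable 2-step nilpotent group with {\rm(FP)} that does not satisfy {\rm(a)}.
\end{theorem}

\begin{corollary}\label{cor}
Properties {\rm(FP)}, {\rm(RFP)}, and \FC\ are equivalent for compactly generated groups, for groups with a discrete infinite cyclic subgroup, and for groups $G$ such that $G/G^\circ$ has a compact open subgroup whose order involves only finitely many primes.
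\end{corollary}

The last class contains all Lie groups over local fields. The next two examples show what can happen when infinitely many primes are involved.

\begin{introex}\label{exA}
For each prime $p$ let $G_p$ be the Heisenberg group over $\ZZ/p$, and let $K_p$ be a noncentral subgroup of order $p$. The group of all $(g_p)\in\prod_pG_p$ with $g_p\in K_p$ for almost all $p$, in which $\prod_pK_p$ is a compact open subgroup, has (FP). It is not an \FC-group.
\end{introex}

\begin{introex}
There is a group with (FP) that has an open subgroup of index two without (FP); see Example~\ref{indextwo}. Hence (FP) is not inherited by closed subgroups, a point left open in \cite{He79}, and (RFP) is strictly weaker than (FP).
\end{introex}

The necessity part of Theorem~\ref{main} has two steps:
\begin{enumerate}[{Step 1:}]
\item A totally disconnected group with (RFP) satisfies (a) or (b) (Proposition~\ref{td}).
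\item A group with (RFP) and noncompact identity component satisfies (a) (Proposition~\ref{conn}).
\end{enumerate}
Both steps use the fact that $\Ind_H^G\chi$ does not change when the pair $(H,\chi)$ is conjugated. An unbounded element lets us conjugate a nontrivial character until it becomes trivial in the limit, which contradicts (RFP). For an infinite cyclic group $H$ there need not be an evident choice of $\chi$, and we find one by a category argument in $\widehat H$.

Section~\ref{sect:bounded} collects facts on bounded elements, and Section~\ref{sect:ind} develops the limit arguments just described. Steps 1 and 2 occupy Sections \ref{sect:td} and~\ref{sect:conn}. Section~\ref{sect:suff} gives sufficient conditions for (FP). In Section~\ref{sect:proof} we complete the proofs and classify the totally disconnected nilpotent groups with (FP).

\subsection*{Notation and conventions}
All groups are locally compact Hausdorff, with no countability assumption, and all representations are unitary. We write $G^\circ$ for the identity component and $B(G)$ for the normal subgroup of bounded elements. An element $x$ is \emph{periodic} if $\gen x$ is compact; otherwise $\langle x\rangle$ is closed, discrete, and infinite. We use freely induction in stages, the fact that induction and restriction preserve weak containment, and the standard properties of amenability; see \cite[App.~E--G]{BHV08}.

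\section{Bounded elements}\label{sect:bounded}

We need the following results from structure theory.

\begin{theorem}\label{known}
Let $G$ be a locally compact group.
\begin{enumerate}[{\rm(i)}]
\item If $G$ is a compactly generated \FC-group, then $\overline{[G,G]}$ is compact \cite{GM71}. Hence the periodic elements form a compact normal subgroup, with quotient $\RR^a\times\ZZ^b$.
\item The subgroup $B(G)$ is closed if $G$ is a connected Lie group \cite{Ti64}, or if $G$ is compactly generated and totally disconnected \cite{Mo03}.
\item If $G$ is totally disconnected, its periodic elements form a closed set \cite{Wi95}.
\item If $V$ is a closed normal vector subgroup and $G/V$ is compact, then $G=V\rtimes H$ for a compact subgroup $H$ \cite{Iw49}.
\end{enumerate}
\end{theorem}

A subset of $G$ that is not relatively compact contains an infinite uniformly separated sequence. Thus unboundedness of a set of conjugates is always witnessed in a $\sigma$-compact open subgroup. The next lemma is known; cf.~\cite{Li73}.

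\begin{lemma}\label{IN}
In an \FC-group $G$, every compact set lies in a compact conjugation-invariant set. Hence $G$ is a directed union of compactly generated open normal subgroups, and is unimodular and amenable.
\end{lemma}

\begin{proof}
For the first assertion we may assume that there are compact sets $C_n$, $n\ge1$, such that each compact set lies in one of them. The compact invariant sets $D_n=\bigcap_g gC_ng^{-1}$ cover $G$, so one of them has an interior point. Every compact set then lies in $FD_n$ for a finite set $F$, and the elements of $F$ are bounded. The other assertions follow, using Theorem~\ref{known}(i) for amenability.
\end{proof}

The next two lemmas are used in Section~\ref{sect:td}.

\begin{lemma}\label{elliptic}
If $G$ is totally disconnected and $C\subseteq G$ is compact, then there is a compact set $C'$ with $\gen y\subseteq C'$ for every periodic $y\in C$.
\end{lemma}

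\begin{proof}
A compact subgroup normalizes some compact open subgroup, and therefore lies in one. By Theorem~\ref{known}(iii) the periodic elements of $C$ form a compact set. It is thus covered by finitely many compact open subgroups, and we let $C'$ be their union.
\end{proof}

\begin{lemma}\label{escape}
Let $G$ be totally disconnected and let $z\in B(G)$ be nonperiodic. Then a compact set $C$ meets the conjugacy class of $z^k$ for only finitely many $k\in\ZZ$.
\end{lemma}

\begin{proof}
The closed subgroup $N$ generated by the class of $z$ is compactly generated, and $B(N)$ is dense in $N$. By Theorem~\ref{known}(i),(ii), there is a continuous homomorphism $q\colon N\to\ZZ^b$ with compact kernel. Every conjugate $z'$ of $z$ is nonperiodic, so $q(z')\ne0$ and $\|q(z'^k)\|\ge|k|$. Since $q(C\cap N)$ is finite, the assertion follows.
\end{proof}

\section{Limits of induced characters}\label{sect:ind}

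The first lemma is a concrete form of Fell's continuity of induction from varying subgroups \cite{Fe64}.

\begin{lemma}\label{limit}
Let $G$ be amenable and let $\chi$ be a unitary character of a closed subgroup $H$. Assume that for every compact $C\subseteq G$ there is $g\in G$ with
\[
ghg^{-1}\notin C\quad\text{for all }h\in H\setminus\ker\chi .
\]
Then $1_G\prec\Ind_H^G\chi$. In particular, $1_G\prec\Ind_H^G1_H$.
\end{lemma}

\begin{proof}
Fix a compact set $Q\ni e$ and $\varepsilon>0$. Choose a probability density $f\in C_c(G)$ whose left translates satisfy $\|sf-f\|_1<\varepsilon$ for $s\in Q$, and put $S=Q\operatorname{supp}f$. After conjugating $(H,\chi)$, we may assume that $\chi=1$ on $H\cap S^{-1}S$. Then
\[
u(yh):=\chi(h)^{-1}\qquad(y\in S,\ h\in H)
\]
is a well-defined continuous function on $SH$. Extend it by zero.

Fix a quasi-invariant measure on $G/H$ and put $\lambda=\Ind_H^G1_H$. Let $\xi\in L^2(G/H)$ be the square root of the density of the image of $f(y)\,dy$. The same construction applied to $sf$ gives $\lambda(s)\xi$, so
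\[
\|\lambda(s)\xi-\xi\|_2^2\le\|sf-f\|_1<\varepsilon\qquad(s\in Q).
\]
For $s\in Q$, $y\in\operatorname{supp}f$, and $h\in H$ we have $u(syh)=u(yh)$. Therefore the unit vector $u\xi$ of the induced space satisfies $(\Ind_H^G\chi)(s)(u\xi)=u\,\lambda(s)\xi$, and it is moved by less than $\sqrt\varepsilon$ by every $s\in Q$.
\end{proof}

\begin{lemma}[cf.~\cite{He79}]\label{perm}
A group with {\rm(RFP)} is amenable, and its closed subgroups and Hausdorff quotients have {\rm(RFP)}.
\end{lemma}

\begin{proof}
Amenability follows by taking $H=\{e\}$. It passes to closed subgroups and quotients, so Lemma~\ref{limit} gives one implication of (RFP) for them. If $H\subseteq L\subseteq G$ and $1_L\prec\Ind_H^L\tau$, then $1_G\prec\Ind_L^G1_L\prec\Ind_H^G\tau$, so $\tau=1_H$. For quotients, note that induction commutes with lifting of representations.
\end{proof}

\begin{lemma}\label{roots}
Let $G$ have {\rm(RFP)}, let $H=\langle x\rangle$ be closed, and let $x^p\in B(G)$ for a prime $p$. If each compact set meets the conjugacy classes of only finitely many elements of $H$, then $x\in B(G)$. In particular, all elements of finite order are bounded.
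\end{lemma}

\begin{proof}
Suppose that $x\notin B(G)$. Then $\langle x^p\rangle$ has index $p$ in $H$, and is the kernel of a character $\chi\ne1$. Given a compact set $C$, let $F$ be the finite set of those $h\in H\setminus\ker\chi$ whose class meets $C$. For $h\in F$ write $x=h^jz$ with $j\ge1$ and $z\in\langle x^p\rangle\subseteq B(G)$. This shows that the set $\{gxg^{-1}\mid ghg^{-1}\in C\}$ is relatively compact. Since $x$ is unbounded, some $g$ satisfies $ghg^{-1}\notin C$ for all $h\in F$, and hence for all $h\in H\setminus\ker\chi$. Now Lemma~\ref{limit} contradicts (RFP). The last assertion follows by induction on the order.
\end{proof}

In the next proof we translate an almost invariant function on the right, a device used for invariant means by Paterson \cite{Pa79} and Milnes \cite{Mi81}.

\begin{lemma}\label{baire}
If $G$ has {\rm(RFP)} and $x\in G$ is nonperiodic, then $x^m\in B(G)$ for some $m\ge1$.
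\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{perm} we may assume that $G$ is $\sigma$-compact. Choose increasing compact sets $Q_n$ whose interiors cover $G$. Let $H=\langle x\rangle$, so that $\widehat H$ is a circle, and let $r$ be the right regular representation on $L^2(G)$. For $\chi\in\widehat H$, the representation $\Ind_H^G\chi$ acts by left translations on the Hausdorff completion of $C_c(G)$ for the seminorm
\[
\|\eta\|_\chi^2=\sum_{k\in\ZZ}\chi(x^k)\langle r(x^k)\eta,\eta\rangle .
\]
This sum is finite, and $\int_{\widehat H}\|\eta\|_\chi^2\,d\chi=\|\eta\|_2^2$. The sets
\[
E_n=\Bigl\{\chi\in\widehat H\Bigm| n\int_{Q_n}\|s\eta-\eta\|_\chi^2\,ds<\|\eta\|_\chi^2\text{ for some }\eta\in C_c(G)\Bigr\}
\]
are open, since for fixed $\eta$ both sides of the inequality are trigonometric polynomials in $\chi$.

We claim that $E_n$ is dense. Otherwise it misses a nonempty open set $J$. Choose a real trigonometric polynomial $P\le\mathbf 1_J$ with $c:=\int P\,d\chi>0$, of degree at most $d$, where $d\ge1$. By amenability there is $\eta_0\in C_c(G)$ with
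\[
\|\eta_0\|_2=1,\qquad n\int_{Q_n}\|s\eta_0-\eta_0\|_2^2\,ds<c .
\]
Put $C=(\operatorname{supp}\eta_0)^{-1}\operatorname{supp}\eta_0$. Since $x^{d!}$ is unbounded, there is $g$ with $g^{-1}x^{d!}g\notin C^{d!}$. Then $g^{-1}x^kg\notin C$ for $0<|k|\le d$, so $\eta:=r(g)\eta_0$ satisfies $\langle r(x^k)\eta,\eta\rangle=0$ for these $k$. As $r(g)$ commutes with left translations, we obtain
\[
c=\int_{\widehat H} P(\chi)\|\eta\|_\chi^2\,d\chi
\le\int_J\|\eta\|_\chi^2\,d\chi
\le n\int_{Q_n}\|s\eta-\eta\|_2^2\,ds<c .
\]
This contradiction proves the claim.

By Baire's theorem there is $\chi\ne1$ in $\bigcap_nE_n$. The representation $\rho=\Ind_H^G\chi$ then has unit vectors $v_n$ with $\int_{Q_n}\|\rho(s)v_n-v_n\|^2ds<1/n$. For $f\in C_c(G)$ it follows that $\rho(f)v_n-(\int f)v_n\to0$, so $\|\rho(f)\|\ge|\int f|$. Thus $1_G\prec\rho$, contrary to (RFP).
\end{proof}

\section{Reciprocity for totally disconnected groups}\label{sect:td}

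This section carries out Step 1 of the Introduction.

\begin{proposition}\label{td}
Let $G$ be a totally disconnected group with {\rm(RFP)}.
\begin{enumerate}[{\rm(i)}]
\item For every prime $p$, all $p$-elements of $G$ are bounded.
\item If $x^m\in B(G)$ for some $m\ge1$, then $x\in B(G)$.
\item The group $G$ is an \FC-group or is locally elliptic.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $x$ is an unbounded $p$-element. The group $H=\gen x$ has a character $\chi$ of order $p$, and every $h\in H\setminus\ker\chi$ generates $H$ topologically. Given a compact set $C$, take $C'$ from Lemma~\ref{elliptic} and choose $g$ with $gxg^{-1}\notin C'$. If $ghg^{-1}\in C$ for some $h\in H\setminus\ker\chi$, then $gHg^{-1}\subseteq C'$, which is false. So Lemma~\ref{limit} applies and contradicts (RFP).

A procyclic group is the product of its Sylow subgroups. Hence (i) implies that
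\begin{equation}\label{dense}
B(G)\cap\gen x\text{ is dense in }\gen x\text{ for every periodic }x.
\end{equation}

(ii) Let $x$ be periodic. Lemma~\ref{elliptic}, applied to the closure of the class of $x^m$, gives $\gen{x^m}\subseteq B(G)$. This subgroup is open in $\gen x$, so $x\in B(G)$ by \eqref{dense}.

Let $x$ be nonperiodic. By induction we may assume that $m$ is prime. If the class of $x^k$ meets a compact set $C$, then the class of $(x^m)^k$ meets $C^m$. By Lemma~\ref{escape} this happens for only finitely many $k$, so Lemma~\ref{roots} gives $x\in B(G)$.

(iii) By Lemma~\ref{baire} and (ii), all nonperiodic elements are bounded. Together with \eqref{dense}, this shows that $B(G)$ is dense. By Theorem~\ref{known}(i),(ii), every compactly generated open subgroup $L$ is therefore an \FC-group, and its periodic elements form a compact subgroup. Any two elements lie in such an $L$, so the periodic elements of $G$ form a subgroup $P$. If $P=G$, then every $L$ is compact and $G$ is locally elliptic. If $P\ne G$, then $G$ is generated by $G\setminus P\subseteq B(G)$.
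\end{proof}

\section{Groups with noncompact identity component}\label{sect:conn}

Step 2 of the Introduction is the following statement, which we prove after two lemmas.

\begin{proposition}\label{conn}
If $G$ has {\rm(RFP)} and $G^\circ$ is not compact, then $G$ is an \FC-group.
\end{proposition}

The first lemma concerns connected groups, for which see also \cite{FHS79}.

\begin{lemma}\label{vector}
If $G$ has {\rm(RFP)}, then it has a compact normal subgroup $K\subseteq G^\circ$ such that $G^\circ/K$ is a vector group.
\end{lemma}

\begin{proof}
By the Gleason--Yamabe theorem, the quotient of $G^\circ$ by some compact normal subgroup is a connected Lie group $L$. It has (RFP) by Lemma~\ref{perm}, and $B(L)$ is closed by Theorem~\ref{known}(ii). The closure $T$ of a one-parameter subgroup of $L$ is a torus or a copy of $\RR$. In the first case the elements of finite order are dense in $T$, so $T\subseteq B(L)$ by Lemma~\ref{roots}. In the second case $T\cap B(L)$ is a closed subgroup of $T$ with torsion quotient, by Lemma~\ref{baire}, so again $T\subseteq B(L)$. Thus $L$, and hence $G^\circ$, is an \FC-group. By Theorem~\ref{known}(i) we may take for $K$ the set of periodic elements of $G^\circ$.
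\end{proof}

\begin{lemma}\label{central}
If $G$ has {\rm(RFP)} and $V=G^\circ$ is a vector group, then $V$ is central.
\end{lemma}

\begin{proof}
Write $\alpha_g\in\mathrm{GL}(V)$ for conjugation by $g$, and fix $x\in G$. We first find a closed subgroup $H$ such that $\{\alpha_h\mid h\in H\}$ is a finite cyclic group generated by $\alpha_x$, and $H\cap VC$ is compact for every compact set $C$.

If $xV$ is nonperiodic in $G/V$, take $H=\langle x\rangle$. Then $H\cap VC$ is finite. By Lemma~\ref{baire} some power $x^m$ is bounded, and the identity $vx^mv^{-1}=(v-\alpha_x^mv)x^m$ for $v\in V$ forces $\alpha_x^m=1$. If $xV$ is periodic, write the preimage of $\gen{xV}$ as $V\rtimes H$ by Theorem~\ref{known}(iv). Then $H$ is procyclic, so its image in $\mathrm{GL}(V)$ is finite and generated by $\alpha_x$.

Suppose that $\alpha_x\ne1$. Then $H$ has a character $\chi\ne1$ with kernel $\{h\mid\alpha_h=1\}$. Choose $v\in V$ outside the finitely many proper subspaces $\ker(1-\alpha_h)$, $h\in H\setminus\ker\chi$. Let $C$ be compact. If
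\[
(tv)h(tv)^{-1}=\bigl(t(v-\alpha_hv)\bigr)h\in C,
\]
then $t(v-\alpha_hv)$ lies in the compact set $C(H\cap VC)^{-1}$. For large $t\in\RR$ this fails simultaneously for all $h\in H\setminus\ker\chi$. So Lemma~\ref{limit} contradicts (RFP).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conn}]
Dividing by a compact normal subgroup does not affect boundedness. By Lemmas \ref{perm}, \ref{vector}, and~\ref{central}, we may thus assume that $V=G^\circ$ is a nonzero central vector group. If $x$ is periodic and $0\ne v\in V$, then $xv$ is nonperiodic. So it suffices to show that every nonperiodic $x\in G$ is bounded.

By Lemma~\ref{baire}, some power $x^m$ is bounded. Proposition~\ref{td}(ii) shows that $xV$ is bounded in $G/V$. Hence the conjugates of $x$ have the form $vc$, where $v\in V$ and $c$ lies in a fixed compact set. Their $m$-th powers $(mv)c^m$ stay in a compact set, and therefore so do the vectors $v$.
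\end{proof}

\section{Groups with the topological Frobenius property}\label{sect:suff}

\subsection{Relatively compact conjugacy classes}
The following result is known, as noted in the Introduction. For completeness we include a proof. It uses the connection with tensor products studied in \cite{Ka82}.

\begin{proposition}\label{FCFP}
Every \FC-group has {\rm(FP)}.
\end{proposition}

\begin{lemma}\label{descend}
Let $\rho$ be a representation of a closed subgroup $H$ of an \FC-group $G$. Then $1_G\prec\Ind_H^G\rho$ if and only if $1_H\prec\rho$.
\end{lemma}

\begin{proof}
Sufficiency follows from Lemma~\ref{limit}. For necessity, note that $G$ and $H$ are unimodular, so $\Ind_H^G\rho$ acts by left translations on functions with $F(xh)=\rho(h)^{-1}F(x)$. Let $Q\subseteq H$ be compact, and let $D\subseteq G$ be a compact symmetric invariant set containing $Q$ and $e$. Fix a probability density $f\in C_c(G)$ and put $S=D\operatorname{supp}f$. For continuous $F$ set $F'(x)=\int f(s)F(s^{-1}x)\,ds$. If $a\in D$, then
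\[
F'(ax)-F'(x)=\int_S\bigl(f(as)-f(s)\bigr)\bigl(F(s^{-1}x)-F(x)\bigr)\,ds,
\]
and hence
\[
\|F'(ax)-F'(x)\|^2\le d(x):=4\|f\|_2^2\int_S\|F(s^{-1}x)-F(x)\|^2\,ds .
\]
Along a net of almost invariant continuous unit vectors $F$ we have $\int_{G/H}d\to0$ and $\|F'\|\to1$. Given $\varepsilon>0$, there are thus $F$ and $x$ with $d(x)<\varepsilon^2\|F'(x)\|^2$. Taking $a=xh^{-1}x^{-1}$ gives $\|\rho(h)F'(x)-F'(x)\|<\varepsilon\|F'(x)\|$ for all $h\in Q$.
\end{proof}

\begin{lemma}\label{tensor}
Let $G$ be an \FC-group, $\sigma\in\widehat G$, and let $\rho$ be any representation of $G$. Then $\sigma\prec\rho$ if and only if $1_G\prec\rho\otimes\overline\sigma$.
\end{lemma}

\begin{proof}
Every nonzero representation $\sigma$ of an amenable group satisfies $1_G\prec\sigma\otimes\overline\sigma$ by \cite{Be90}. This gives necessity.

Conversely, let $N$ be a compactly generated open normal subgroup. Put $K=\overline{[N,N]}$, which is compact, and $A=N/K$. By Lemma~\ref{IN}, the compact symmetric $G$-invariant neighbourhoods $W$ of $1\in\widehat A$ form a neighbourhood base. Consider the $G$-invariant ideals
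\[
J(W)=\bigcap_{\chi\in W}\ker(\chi\otimes\rho|_N)\subseteq C^*(N).
\]
We show that $\sigma(J(W^3))=0$. This gives $\|\sigma(f)\|\le\sup_{\chi\in W^3}\|\rho(\chi f)\|$ for $f\in C_c(N)$. Shrinking $W$ and then enlarging $N$ yields $\sigma\prec\rho$.

Realize $\rho\otimes\overline\sigma$ on Hilbert--Schmidt operators by $g\cdot T=\rho(g)T\sigma(g)^{-1}$. The representation of $A$ on the $K$-fixed operators weakly contains $1_A$, so there is a $K$-fixed $T\ne0$ with spectral support in $W$. The bounded operator
\[
M\colon L^2(A,\mathcal H_\sigma)\to L^2(A,\mathcal H_\rho),\qquad (MF)(y)=(y\cdot T)F(y),
\]
intertwines $\lambda_A\otimes\sigma|_N$ and $\lambda_A\otimes\rho|_N$, where $\lambda_A$ is the regular representation. It sends functions with Fourier support in $W$ to functions with Fourier support in $W^2$. It is nonzero on $\varphi\otimes v$ whenever $\varphi$ is continuous, $\varphi(e)\ne0$, and $Tv\ne0$. So $M$ gives a nonzero intertwiner
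\[
\int_W^\oplus\chi\otimes\sigma|_N\,d\chi\longrightarrow\int_{W^2}^\oplus\chi\otimes\rho|_N\,d\chi .
\]
The target vanishes on $J(W^2)$, so the source is degenerate on this ideal.

Suppose that $\sigma(J(W^3))\ne0$. By $G$-invariance and irreducibility, $\sigma$ is then nondegenerate on $J(W^3)$. For $\chi\in W$ we have $\overline\chi J(W^3)\subseteq J(W^2)$, so $\chi\otimes\sigma|_N$ is nondegenerate on $J(W^2)$. If $(e_i)$ is an increasing approximate unit of $J(W^2)$, Dini's theorem gives $\langle(\chi\otimes\sigma)(e_i)v,v\rangle\to\|v\|^2$ uniformly for $\chi\in W$. Thus the source is nondegenerate on $J(W^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{FCFP}]
A closed subgroup $H$ of an \FC-group $G$ is again an \FC-group, and $\Ind_H^G(\tau\otimes\overline\pi|_H)\simeq(\Ind_H^G\tau)\otimes\overline\pi$. The two lemmas and complex conjugation give
\[
\tau\prec\pi|_H\iff1_H\prec\tau\otimes\overline\pi|_H
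\iff1_G\prec(\Ind_H^G\tau)\otimes\overline\pi\iff\pi\prec\Ind_H^G\tau.\qedhere
\]
\end{proof}

\subsection{Local products}
Let $K_i\subseteq G_i$ be compact open subgroups, $i\ge1$. The \emph{local product} $\prod'(G_i,K_i)$ of \cite{Br48} consists of the sequences $(g_i)$ with $g_i\in K_i$ for almost all $i$, and has $\prod K_i$ as a compact open subgroup. Orders of profinite groups are understood as supernatural numbers.

\begin{proposition}\label{local}
Let the $G_i$ be totally disconnected \FC-groups consisting of periodic elements. Assume that for $i<j$ the order of $K_j$ is coprime to the order of every compact subgroup of $G_i$. Then $G=\prod'(G_i,K_i)$ has {\rm(FP)}. If infinitely many $K_i$ are not normal in $G_i$, then $G$ is not an \FC-group.
\end{proposition}

\begin{proof}
In a locally elliptic group every $f\in C_c$ is supported in a compact open subgroup. Hence $\rho\prec\rho'$ holds if and only if, on every compact open subgroup, each irreducible constituent of $\rho$ occurs in $\rho'$. We apply this criterion to $G$ and to a closed subgroup $H$.

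Fix $\pi\in\widehat G$ and $\tau\in\widehat H$. Put $G_{\le n}=G_1\times\dots\times G_n$ and $T_n=\prod_{i>n}K_i$. The groups $T_n$ shrink to $\{e\}$. So there is $n_0$ such that, for $n\ge n_0$, the representation $\pi$ has nonzero $T_n$-fixed vectors and $\tau$ has nonzero $(H\cap T_n)$-fixed vectors. By a \emph{level} we mean a subgroup $U=N\times T_n$, where $n\ge n_0$ and $N$ is a compact open normal subgroup of $G_{\le n}$. By Lemma~\ref{IN} and Theorem~\ref{known}(i), every compact subset of $G$ lies in levels with arbitrarily large $n$.

For a level $U$, the group $N$ is normal in $G$, and $M:=H\cap N$ is normal in $H$. Coprimality gives
\[
H\cap U=M\times(H\cap T_n).
\]
Let $\Omega\subseteq\widehat N$ and $\Theta\subseteq\widehat M$ be the sets of constituents of $\pi|_N$ and $\tau|_M$. By irreducibility, $\Theta$ is a single $H$-orbit and $\Omega$ is a single $G$-orbit, hence a single $G_{\le n}$-orbit. We note three facts.
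\begin{enumerate}[(1)]
\item For every $\omega\in\Omega$, the representation $\omega\otimes1$ occurs in $\pi|_U$. Indeed, the space of $T_n$-fixed vectors is nonzero and $G_{\le n}$-invariant.
\item For at least one $\theta\in\Theta$, the representation $\theta\otimes1$ occurs in $\tau|_{H\cap U}$. Indeed, the space of $(H\cap T_n)$-fixed vectors is nonzero and $M$-invariant.
\item Every constituent of $\pi$ on a compact open subgroup $U_0$ occurs in $(\omega\otimes1)|_{U_0}$ for some level $U\supseteq U_0$ and some $\omega\in\Omega$. Indeed, its kernel is open and thus contains $T_n$ for large $n$. The same holds for $\tau$ on compact open subgroups of $H$, with the representations $\theta\otimes1$.
\end{enumerate}
We show that both sides of \eqref{FP} are equivalent to the condition
\begin{equation}\label{match}
\text{at every level, some $\theta\in\Theta$ occurs in $\omega|_M$ for some $\omega\in\Omega$.}
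\end{equation}
Conjugating by $H$, we may replace ``some $\theta$'' in \eqref{match} by ``every $\theta$''.

If $\tau\prec\pi|_H$, then restriction to $M$ gives \eqref{match}. Conversely, \eqref{match} and (1) show that every $\theta\otimes1$ occurs in $\pi|_{H\cap U}$. Hence $\tau\prec\pi|_H$ by (3).

For the other side, decompose $G/H$ into its open $U$-orbits to obtain
\begin{equation}\label{mackey}
(\Ind_H^G\tau)|_U\simeq\bigoplus_{UgH}\Ind_{U\cap gHg^{-1}}^U\tau^g,\qquad\tau^g(y)=\tau(g^{-1}yg).
\end{equation}
Let $\pi\prec\Ind_H^G\tau$ and $\omega\in\Omega$. By (1), $\omega\otimes1$ occurs in a summand of \eqref{mackey}. By reciprocity for compact groups, $\omega\otimes1$ and $\tau^g$ have a common constituent on $U\cap gHg^{-1}$, and hence on its subgroup $gMg^{-1}$. Conjugating by $g^{-1}$ gives \eqref{match}.

Conversely, assume \eqref{match}. Take $\theta$ as in (2), and $\omega\in\Omega$ whose restriction contains $\theta$. Then $\omega\otimes1$ occurs in the summand $g=e$ of \eqref{mackey}. The group $G_{\le n}$ normalizes $U$ and is transitive on $\Omega$, so $\omega'\otimes1$ occurs in $(\Ind_H^G\tau)|_U$ for every $\omega'\in\Omega$. Hence $\pi\prec\Ind_H^G\tau$ by (3), and (FP) is proved.

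For the last assertion choose $k=(k_i)\in\prod K_i$ and $g_i\in G_i$ with $g_ik_ig_i^{-1}\notin K_i$ for infinitely many $i$. No level contains all the conjugates $g_ikg_i^{-1}$, so $k$ is unbounded.
\end{proof}

\begin{example}\label{indextwo}
Let $p_1,p_2,\dots$ be distinct odd primes. Put $V_i=(\ZZ/p_i)^2$ and $K_i=\ZZ/p_i\times\{0\}$, and let $\ZZ/2$ act on $V_i$ by exchanging the coordinates. By Proposition~\ref{local}, the group
\[
\widetilde G=\prod\nolimits'(V_i\rtimes\ZZ/2,K_i)=V\rtimes\bigoplus_i\ZZ/2,\qquad V=\prod\nolimits'(V_i,K_i),
\]
has (FP). Let $\Gamma\subseteq\bigoplus_i\ZZ/2$ consist of the sequences with an even number of nonzero terms. Then $G=V\rtimes\Gamma$ is open of index two in $\widetilde G$, and it has (RFP) by Lemma~\ref{perm}. We show that \eqref{FP} fails for $G$ and its subgroup $K=\prod K_i$.

Choose characters $\xi_i$ of $V_i$ with $\ker\xi_1=\{0\}\times\ZZ/p_1$ and $\ker\xi_i=K_i$ for $i\ge2$. Their product $\xi\in\widehat V$ has trivial stabilizer in $\Gamma$. So $\pi=\Ind_V^G\xi$ is irreducible, and $\pi|_V=\bigoplus_{\gamma\in\Gamma}\gamma\xi$. The only sequence that makes $\xi$ trivial on $K$ is $(1,0,0,\dots)\notin\Gamma$. Since $K$ is compact, $1_K\not\prec\pi|_K$.

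For $m\ge2$ let $\xi^{(m)}=\prod_{i\ne m}\xi_i$. Then $\xi^{(m)}\to\xi$ in $\widehat V$. The element of $\Gamma$ supported on $\{1,m\}$ carries $\xi^{(m)}$ to a character of $V/K$, which is weakly contained in $\Ind_K^V1_K$. Therefore $\Ind_V^G\xi^{(m)}\prec\Ind_K^G1_K$ for all $m\ge2$, and continuity of induction gives $\pi\prec\Ind_K^G1_K$.
\end{example}

\section{Proof of the main theorem and a remaining problem}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Necessity.} Let $G$ have (RFP) and fail (a). Then $G^\circ$ is compact by Proposition~\ref{conn}. So $G/G^\circ$ has (RFP) and is not an \FC-group, and (b) follows from Proposition~\ref{td}.

\emph{Sufficiency.} In case (a) apply Proposition~\ref{FCFP}. Assume (b). Then $G$ is amenable, so $1_G\prec\Ind_H^G1_H$ for every closed subgroup $H$. Conversely, let $\tau\in\widehat H$ and $1_G\prec\Ind_H^G\tau$.

If $N$ is a compact normal subgroup of $G$, then $\Ind_H^G\tau$ has a nonzero $N$-fixed vector. Continuous functions are dense in the induced space, so averaging a suitable one over $N$ gives a nonzero continuous $N$-invariant function. Its values are fixed by $\tau(H\cap N)$. Since $H\cap N$ is normal in $H$ and $\tau$ is irreducible, $\tau$ is trivial on $H\cap N$. By local ellipticity, the class of a bounded element generates a relatively compact normal subgroup. Hence $\tau$ is trivial on $H\cap B(G)$.

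For $x\in H$, the image of $\gen x$ in $G/G^\circ$ is procyclic, and its $p$-elements, for all primes $p$, generate a dense subgroup. The preimage of that subgroup is dense in $\gen x$. It lies in $B(G)$ by (b) and the compactness of $G^\circ$. Thus $\tau(x)=1$, and $\tau=1_H$.

\emph{The counterexample.} The group in Example~\ref{exA} is second countable and 2-step nilpotent. The groups $G_p$ have pairwise coprime orders and no $K_p$ is normal, so Proposition~\ref{local} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Proposition~\ref{FCFP} and Theorem~\ref{main}, it suffices to show that (b) implies (a) in each class. A compactly generated locally elliptic group is compact, and a locally elliptic group has no discrete infinite cyclic subgroup. In the third class, every element of the given compact open subgroup is a finite product of $p$-elements. So $B(G/G^\circ)$ is open. It is also dense by (b), and hence is the whole group. Since $G^\circ$ is compact, (a) follows.
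\end{proof}

Among totally disconnected nilpotent groups, all exceptions have the form of Example~\ref{exA}.

\begin{corollary}
A totally disconnected nilpotent group has {\rm(FP)} if and only if it is an \FC-group or a local product $\prod'_p(G_p,K_p)$ over the primes, where each $G_p$ is an \FC-group consisting of $p$-elements.
\end{corollary}

\begin{proof}
Sufficiency follows from Propositions \ref{FCFP} and~\ref{local}. For necessity we may assume that $G$ satisfies (b). Let $G_p$ be its set of $p$-elements. Each compact open subgroup $U$ is a nilpotent profinite group, so it is the product of its Sylow subgroups $U\cap G_p$. Hence $G_p$ is a closed subgroup, and it is an \FC-group by (b). Fix a compact open subgroup $K$ and put $K_p=K\cap G_p$. If $U\supseteq K$, then $U\cap G_p=K_p$ for almost all $p$, since $[U:K]$ is finite. Taking the union over $U$ gives $G=\prod'_p(G_p,K_p)$.
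\end{proof}

Our results decide (RFP) for every locally compact group, and (FP) for every group outside class (b). We do not have a general criterion for (FP) inside that class. By Example~\ref{indextwo}, any such criterion must be sensitive to passing to subgroups of index two.

\begin{problem}
Which groups satisfying condition (b) of Theorem~\ref{main} have (FP)?
\end{problem}

\end{document}
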